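\documentclass[oneside,12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[centering,vscale=0.75,hscale=0.78]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Perf}{\mathrm{Perf}}
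\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\REnd}{\mathrm{REnd}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cG}{\mathscr{G}}

\title[A quasi-homogeneity criterion for $2$-periodic categories]{A quasi-homogeneity criterion for $2$-periodic categories via the algebraicity of autoequivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We prove that, in characteristic $0$, the autoequivalences of a smooth and proper $\ZZ/2$-graded dg category form a locally algebraic group, whose tangent space is the odd Hochschild cohomology. We then prove, for all such categories, an analogue of Saito's characterization of quasi-homogeneous singularities: the category carries an algebraic action of $\Gm$ rescaling its periodicity if and only if its Kaledin class vanishes.

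\tableofcontents

\section*{Introduction}
Many dg categories of geometric origin are graded only by $\ZZ/2$. This is the case for the matrix factorizations of a function, and in general for the Fukaya category of a symplectic manifold. Smooth and proper $\ZZ/2$-graded categories are the basic objects of noncommutative Hodge theory \cite{KKP}. They include the matrix factorizations of any function with proper critical locus on a smooth variety \cite{Dyc,Pre}.

Some of these categories carry a finer grading. The $2$-periodic derived category of a projective variety comes from a $\ZZ$-graded category, and the matrix factorizations of a quasi-homogeneous polynomial come from a $\QQ$-graded one. It is natural to ask how such a grading can be detected from the $\ZZ/2$-graded category alone.

To make the question precise, fix an algebraically closed field $k$ of characteristic $0$. We regard a $\ZZ/2$-graded dg algebra $A$ as a dg algebra over $\Lambda=k[u^{\pm1}]$, where $u$ has degree $2$. Base change along $u\mapsto\lambda u$ produces a new algebra $A_\lambda$. If $\lambda=t^2$, this amounts to multiplying the differential $d$ by $t$. A \emph{grading of weight $N\geq 1$} on the derived category $\D(A)$ is a homotopy coherent algebraic action of $\Gm$ on it, in which $s\in\Gm$ rescales $u$ by $s^N$ (Definition~\ref{def:grading}). A grading makes the family $A_\lambda$ isotrivial, so the following class is an obstruction to its existence.

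\begin{definition}
The \emph{Kaledin class} $\kappa(A)\in\HH^{\ev}(A)$ is the Hochschild class of the odd derivation $d$.
\end{definition}

For the matrix factorizations of an isolated singularity $f$, the Hochschild cohomology is the Jacobian ring \cite{Dyc}, and $\kappa$ is a nonzero multiple of the class of $f$. By a theorem of K.~Saito \cite{Sai}, this class vanishes exactly when $f$ is quasi-homogeneous in suitable coordinates. Our main theorem says that the Kaledin class is the only obstruction for every smooth and proper category.

\begin{theorem}[Theorem~\ref{thm:main}]
Let $A$ be a smooth and proper dg algebra over $\Lambda$. Then $\D(A)$ admits a grading of some weight $N\geq1$ if and only if $\kappa(A)=0$. If $\kappa(A)\neq0$, then $A_\lambda$ is Morita equivalent to $A$ for at most countably many $\lambda\in k^\times$.
\end{theorem}

A null-homotopy of $\kappa(A)$ is only an infinitesimal symmetry, and the problem is to replace it by an algebraic one. Saito does this with the Jordan decomposition of a vector field, which is available because the vector field vanishes at the singular point. For a general category there is no such point, and the symmetry may move any given generator. What one needs instead is an algebraic group of autoequivalences.

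In the $\ZZ$-graded setting this group was constructed by To\"en and Vaqui\'e \cite{TV} from their moduli stack of objects. Two things go wrong in the $2$-periodic setting. First, a nonzero object has self-extensions in arbitrarily negative degrees, so it lies in no $n$-geometric open substack. Second, deformation theory over Artinian rings is badly behaved. For instance, the $\ZZ/2$-graded complex $k[\epsilon]\rightleftarrows k[\epsilon]$ with both maps equal to $\epsilon$ ought to be a first order deformation of $k\oplus k[1]$, but it is acyclic. The main technical result of the paper is that the group exists nevertheless.

\begin{theorem}[Theorem~\ref{thm:aut}]
Let $A$ be a smooth and proper dg algebra over $\Lambda$. The isomorphism classes of $\Lambda$-linear autoequivalences of $\D(A)$ are the $k$-points of a natural smooth group scheme over $k$. It has countably many connected components, and its tangent space at the identity is $\HH^{\odd}(A)$.
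\end{theorem}

We avoid both difficulties by working with families over regular rings. Hochschild classes are first exponentiated over $k[[x]]$, and the resulting bimodules are spread out to smooth varieties (Lemma~\ref{lem:integration}). This gives charts. The ideal of the locus where two families are isomorphic is stable under suitable vector fields (Lemma~\ref{lem:locus}), and in characteristic $0$ this forces the charts to be glued along \'etale maps (Proposition~\ref{prop:etale}). When $\kappa(A)=0$, the structure theory of algebraic groups then supplies a cocharacter, which we promote to a coherent action.

A grading of the category gives an ordinary grading on the endomorphisms of the objects that it fixes. In particular we obtain the following.

\begin{theorem}[Theorem~\ref{thm:models}]
Assume that $\kappa(A)=0$, and let $E$ be a finite direct sum of perfect modules $E_i$ with $\Ext^1(E_i,E_i)=0$. Then $\REnd_A(E)$ has a minimal $A_\infty$-model with a $\QQ$-grading in which $m_n$ has degree $2-n$.
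\end{theorem}

We do not know whether a grading always fixes a generator of $\Perf(A)$. Thus the main theorem is a statement about the category, and we do not claim in general that $A$ is Morita equivalent to a $\QQ$-graded algebra.

\subsubsection*{Relation to other works}
Algebraic groups of derived autoequivalences were constructed for finite-dimensional algebras in \cite{Yek,Rou}, for smooth projective varieties in \cite{Rou}, and for smooth and proper $\ZZ$-graded categories in \cite{TV}. The idea of viewing gradings as cocharacters of such a group is due to Rouquier \cite{Rou}. Hochschild cohomology was related to infinitesimal autoequivalences by Keller \cite{Kel}, and its pro-nilpotent part was integrated by Opper \cite{Opp}. Our use of connections to compare families is close to Seidel's in \cite{Sei14}, and reductivity is used to make weak actions coherent in \cite{Sei12}. The class $\kappa$ is the $2$-periodic version of the obstruction to formality of Kaledin and Lunts \cite{Kal,Lun}, whose results concern a fixed algebra up to quasi-isomorphism. The rescaling family is taken from \cite{KKP}, and \cite{Che} discusses the relation of $\kappa$ with monodromy. To our knowledge, neither Theorem~\ref{thm:aut} nor Theorem~\ref{thm:main} was known for general smooth and proper $2$-periodic categories.

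\subsubsection*{Notations and conventions}
For a commutative $k$-algebra $R$, a subscript $R$ denotes extension of scalars. We identify dg $\Lambda_R$-modules with $\ZZ/2$-graded complexes of $R$-modules by setting $u=1$. Bimodules, Hochschild cohomology, smoothness, properness and Morita equivalence are all understood relative to $\Lambda$ or $\Lambda_R$. Tensor products of modules are derived, except in explicit bar constructions. Points of $k$-schemes are closed points, and $M_w$ is the derived fiber of $M$ at $w$. Throughout, $A$ is a smooth and proper dg algebra over $\Lambda$. We put $\g=\HH^{\odd}(A)$ and $Z=\HH^{\ev}(A)$. Both are finite-dimensional, and $Z$ is a commutative algebra.

\section{Families of \texorpdfstring{$2$}{2}-periodic modules and gradings}
This section collects the facts about perfect modules that we need, and defines the notion of grading.

\subsection{Perfect modules over regular rings}
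We use two standard facts without further comment. A module over a smooth and proper dg $\Lambda_R$-algebra is perfect if and only if it is perfect over $\Lambda_R$ \cite[\S4.6.4]{HA}. The category of perfect modules is idempotent complete, and its formation commutes with filtered colimits of dg algebras \cite[\S2]{TV}.

\begin{lemma}\label{lem:finite}
Let $R$ be a regular Noetherian $k$-algebra of finite Krull dimension.
\begin{enumerate}
\item Every $\ZZ/2$-graded complex of projective $R$-modules is homotopy equivalent to a semi-free $\Lambda_R$-module.
\item A $\ZZ/2$-graded complex is perfect if and only if its cohomology is finitely generated. In this case it is quasi-isomorphic to a complex of finitely generated projective modules.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the cone of a semi-free resolution is an acyclic complex of projective modules. Its modules of cycles are syzygies of arbitrarily high order, hence projective, so the cone is contractible.

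For (2), a perfect complex clearly has finitely generated cohomology. Conversely, let $P$ have finitely generated cohomology. If $H(P)$ is projective, then $P\simeq H(P)$. Otherwise, map a finite free complex with zero differential to $P$, surjectively on cohomology. The cohomology of the cone has smaller projective dimension, and we conclude by induction.
\end{proof}

Given a point $w$ of $\Spec(R)$, we can split off contractible summands near $w$. A perfect complex is therefore represented, in a neighborhood of $w$, by a finite free complex whose differential vanishes at $w$. We call such a complex \emph{minimal at $w$}.

\subsection{Rescaling and the Kaledin class}\label{sec:rescaling}
For $\lambda\in R^\times$, let $A_\lambda$ be the base change of $A_R$ along the automorphism $u\mapsto\lambda u$ of $\Lambda_R$. It is smooth and proper over $\Lambda_R$. We use the same subscript for the base change of modules. If $\lambda=t^2$, multiplication by $t^n$ in degree $n$ gives an isomorphism
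\[
A_{t^2}\cong A^{(t)}\coloneqq(A_R,\,td).
\]

\begin{definition}
A \emph{family of equivalences} over $R$ is a pair $(\lambda,M)$, where $\lambda\in R^\times$ and $M$ is an $A_R$-$A_\lambda$-bimodule that is \emph{invertible}, in the sense that $M\otimes_{A_\lambda}-\colon\D(A_\lambda)\to\D(A_R)$ is an equivalence.
\end{definition}

\begin{lemma}\label{lem:open}
Let $R$ be a smooth $k$-algebra. Every invertible $A_R$-$A_\lambda$-bimodule is perfect. If $M$ is a perfect bimodule, the points $w$ at which $M_w$ is invertible form an open set, and $M$ is invertible over every affine open subset of it.
\end{lemma}
\begin{proof}
Tensoring with an invertible bimodule is an equivalence between categories of bimodules, and the diagonal bimodule of $A_\lambda$ is perfect. This gives the first claim.

A perfect bimodule $M$ is perfect on each side, by properness. Put $M^\vee=\RHom_{A_R}(M,A_R)$. Then $M$ is invertible if and only if the unit $A_\lambda\to M^\vee\otimes_{A_R}M$ and the counit $M\otimes_{A_\lambda}M^\vee\to A_R$ are quasi-isomorphisms. Their cones are perfect over $\Lambda_R$ and commute with base change. A perfect complex with zero fiber at $w$ vanishes near $w$, as one sees on a minimal model.
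\end{proof}

Let $\mathsf T=\bigoplus_{n\geq0}A[1]^{\otimes n}$ be the bar coalgebra of the $\ZZ/2$-graded algebra $A$. Its differential is $b=b_1+b_2$, where $b_1$ comes from $d$ and $b_2$ from the product. Up to a shift, the Hochschild complex is the space of all coderivations of $\mathsf T$, with differential $[b,-]$. Thus elements of $\g$ are represented by even coderivations, and $\kappa(A)$ is the class of $b_1$.

Let $\nu$ be the coderivation that multiplies $A[1]^{\otimes n}$ by $n$. We have
\begin{equation}\label{eq:nu}
[\nu,b_1]=0,\qquad[\nu,b_2]=-b_2,\qquad t^{\nu}(tb)\,t^{-\nu}=tb_1+b_2 .
\end{equation}
The last operator is the bar differential of $A^{(t)}$. In particular, for $t\in k^\times$, the class $\kappa(A^{(t)})$ vanishes if and only if $\kappa(A)$ does.

\subsection{Gradings}
The group $R^\times$ acts on $\Lambda_R$, and hence on the space $\mathscr M(R)$ of $\Lambda_R$-linear presentable stable $\infty$-categories with a compact generator. Let $\cG(R)$ be the loop space of the homotopy quotient $\mathscr M(R)_{hR^\times}$ at $\D(A_R)$. This defines a presheaf $\cG$ of group objects in spaces on the category of smooth affine $k$-schemes, together with a homomorphism $\lambda\colon\cG\to\Gm$.

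By Morita theory \cite[\S4.8.4]{HA}, $\cG(R)$ is the space of families of equivalences over $R$. The product is
\[
(\lambda,M)\cdot(\mu,N)=(\lambda\mu,\;M\otimes_{A_\lambda}N_\lambda),
\]
and the homotopy groups at the identity are
\begin{equation}\label{eq:homotopy}
\pi_1\cG(R)=(Z\otimes R)^\times,\qquad\pi_n\cG(R)=\HH^{1-n}(A)\otimes R\quad(n\geq2).
\end{equation}

\begin{definition}\label{def:grading}
A \emph{grading of weight $N\geq1$} on $\D(A)$ is a homomorphism $\Gm\to\cG$ of presheaves of group objects, whose composite with $\lambda$ is $s\mapsto s^N$.
\end{definition}

\begin{remark}
All powers of $\Gm$ are smooth and affine. A grading is therefore the same thing as a $\Gm$-equivariant structure on $\D(A)$ over $\Lambda$, with $u$ of weight $N$. If $A=A_0\otimes_k\Lambda$ for a $\ZZ$-graded algebra $A_0$, the action on the second factor is a grading of weight $1$.
\end{remark}

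\section{The algebraic group of autoequivalences}
In this section we keep $u$ fixed. Let $F$ be the \'etale sheaf on smooth $k$-schemes associated with the presheaf of groups
\[
R\longmapsto\{\text{isomorphism classes of invertible $A_R$-bimodules}\}.
\]
Our goal is the following result.

\begin{theorem}\label{thm:aut}
The sheaf $F$ is represented by a smooth group scheme $G$, locally of finite type over $k$. It has countably many connected components, and $T_eG\cong\g$.
\end{theorem}

We study the locus where two modules are isomorphic in \S\ref{sec:ks}, and produce enough families in \S\ref{sec:int}. These families are glued in \S\ref{sec:charts}.

\subsection{Kodaira--Spencer classes and isomorphism loci}\label{sec:ks}
Let $B$ be a smooth and proper dg $\Lambda$-algebra, $R$ a smooth $k$-algebra, and $K$ a perfect $B_R$-module.

\begin{construction}
Let $D$ be a derivation of $R$. The base change of $K$ along $1+\epsilon D\colon R\to R[\epsilon]$, viewed as a $B_R$-module through $R\subset R[\epsilon]$, is an extension of $K$ by $K$. We denote its class by
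\[
\ks_D(K)\in\Ext^1_{B_R}(K,K).
\]
In the same way, a tangent vector $v\colon R\to k[\epsilon]$ at a point $w$ gives a class $\ks_v(K)\in\Ext^1_B(K_w,K_w)$. These classes are compatible with pullback, and $\ks_D(K)$ specializes to $\ks_{D(w)}(K)$.

If $K$ is semi-free, let $\nabla$ be the operator that applies $D$ to the coordinates in a basis. Then $\ks_D(K)$ is represented by $[\nabla,d_K]$, that is, by the derivative of the matrix of $d_K$. Hence $\ks_D$ is $R$-linear in $D$ and satisfies the Leibniz rule for tensor products. By Lemma~\ref{lem:finite}(1), the same formula holds for any finite free complex when $B=\Lambda$.
\end{construction}

\begin{lemma}\label{lem:locus}
Let $E$ be a perfect $B$-module, and let $z$ be a point with $K_z\simeq E$. After shrinking $\Spec(R)$ around $z$, there is an ideal $I\subset R$ with the following properties.
\begin{enumerate}
\item A point $w$ lies in $V(I)$ if and only if $K_w\simeq E$. Moreover $K_{R'}\simeq E_{R'}$ for every map $R/I\to R'$ to a smooth $k$-algebra.
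\item If $\ks_D(K)=0$, then $D(I)\subset I$.
\item If $v$ is a tangent vector to the scheme $V(I)$ at $z$, then $\ks_v(K)=0$.
\item If $\Ext^1_B(E,E)=0$, then $I=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $P=\RHom_{B_R}(E_R,K)=E^\vee\otimes_BK$ is perfect over $\Lambda_R$, and its formation commutes with base change. Represent $P$, and the complex underlying $K$, by finite free complexes that are minimal at $z$. Represent the complex underlying $E$ by its cohomology $H$. By Lemma~\ref{lem:finite}(1), evaluation is given by a chain map $e\colon P\otimes_kH\to K$. Let $I$ be the ideal generated by the entries of $d_P$.

The rank of $P$ is the total dimension of $\Ext^0(E,E)\oplus\Ext^1(E,E)$. If $K_w\simeq E$, the cohomology of $P_w$ has the same dimension, so $d_P(w)=0$. For the converse, choose an even element $p\in P$ whose value at $z$ is the class of an isomorphism $E\to K_z$. The $R$-linear map
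\[
e(p\otimes-)\colon H\otimes R\to K
\]
is bijective at $z$, so we may assume that it is bijective. If $R\to R'$ kills $I$, then $p$ becomes a cocycle and defines a morphism $E_{R'}\to K_{R'}$. Its underlying map of complexes is $e(p\otimes-)$, so it is an isomorphism. This proves (1).

If $\ks_D(K)=0$, then $\ks_D(P)=0$ by the Leibniz rule. This means that $D(d_P)=d_P\sigma-\sigma d_P$ for some $R$-linear map $\sigma$, which proves (2).

If $v$ is tangent to $V(I)$, then $v(d_P)=0$, so $\ks_v(P)=0$. This class acts on $H(P_z)=\Ext^*(E,K_z)$ by composition with $\ks_v(K)$. Applying it to the isomorphism $p(z)$ proves (3).

In the situation of (4), the odd part of $P$ is zero, so $d_P=0$.
\end{proof}

\subsection{Integration of Hochschild cochains}\label{sec:int}
The next lemma is used here with $c=0$, and in Section~\ref{sec:main} with $c=1$.

\begin{lemma}\label{lem:integration}
Let $c\in\{0,1\}$, and let $h$ be an even coderivation of $\mathsf T$ with $[h,b]=c\,b_1$. There exist a smooth $k$-algebra $R$, a family of equivalences $(t^2,M)$ over $R$, a point $w$ and a tangent vector $v$ at $w$, such that
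\[
t(w)=1,\qquad M_w\simeq A,\qquad v(t)=c .
\]
If $c=0$, we can arrange that $t=1$ and $\ks_v(M)=\pm[h]\in\g$.
\end{lemma}
\begin{proof}
We first work over $S=k[[x]]$, with $t=e^{cx}$. By \eqref{eq:nu}, we have $[h-c\nu,b]=cb$. Hence
\[
\Phi=e^{cx\nu}\,e^{x(h-c\nu)}
\]
is a continuous coalgebra automorphism of $\mathsf T[[x]]$, congruent to the identity modulo $x$, with $\Phi b=(tb_1+b_2)\Phi$. Let $\Phi_n\colon A[1]^{\otimes n}\to A[1][[x]]$ be its components, for $n\geq0$. With the usual sign conventions, the last equation says two things. The component $\Phi_0$ is an odd element $\alpha\in xA[[x]]$ with $t\,d\alpha+\alpha^2=0$. The other components form an $A_\infty$-morphism
\[
A\longrightarrow\bigl(A[[x]],\;td+[\alpha,-]\bigr).
\]
The target acts by left multiplication on the right $A^{(t)}$-module
\[
Q=\bigl(A[[x]],\;td+\alpha\bigr).
\]
So $Q$ is a left $A_\infty$-module over $A$, and its operations commute with the right action. Consequently the bar construction
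\[
\widehat M=A\otimes_k\mathsf T\otimes_kQ
\]
is a dg $A_S$-$A^{(t)}$-bimodule.

We claim that $\widehat M$ is perfect. The element $\Phi_1(1)$ acts on $H(Q)$ as an idempotent. It is invertible, being congruent to $1$ modulo $x$, so it acts as the identity. The cone of the natural map $\widehat M\to Q$ is $\mathsf T\otimes Q$. If we filter it by length, the first page of the spectral sequence is the augmented bar complex of the unital $H(A)$-module $H(Q)$, which is acyclic. Thus $\widehat M\to Q$ is a quasi-isomorphism. Next, the differential of $Q$ is congruent to $d$ modulo $x$, and $Q$ is $x$-adically complete. By the homological perturbation lemma, $Q$ is homotopy equivalent over $S$ to $H(A)\otimes S$ with some differential. The claim now follows from Lemma~\ref{lem:finite}.

The module $\widehat M$ has no $x$-torsion, so its derived restriction to $S/x^n$ is $\widehat M/x^n\widehat M$. For $n=1$ this is the bar resolution of the diagonal bimodule. Suppose that $c=0$. The class of the extension $\widehat M/x^2\widehat M$ is then given by the coefficient of $x$ in the differential. Its composite with the augmentation of the bar resolution is $a\otimes\tau\otimes a'\mapsto\pm a\,h(\tau)\,a'$, where $h$ is viewed as a Hochschild cochain. So the class is $\pm[h]$.

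Finally, $S$ is a filtered colimit of smooth $k$-algebras, by N\'eron--Popescu desingularization \cite{Pop}. Thus the unit $t$ and the perfect bimodule $\widehat M$ come from a unit and a perfect bimodule $M$ over one of these algebras $R$. When $c=0$ we take this unit to be $1$. Let $w$ and $v$ be the maps $R\to S/x$ and $R\to S/x^2$. By Lemma~\ref{lem:open}, $M$ is invertible after shrinking around $w$.
\end{proof}

\subsection{Charts and representability}\label{sec:charts}
Let $M$ be an invertible $A_R$-bimodule. Both $\xi\mapsto\xi\otimes\id_M$ and $\xi\mapsto\id_M\otimes\,\xi$ are isomorphisms $\g\otimes R\to\Ext^1(M,M)$. We define a $\g$-valued one-form $\omega_M$ and an automorphism $\Ad_M$ of $\g\otimes R$ by
\[
\ks_D(M)=\omega_M(D)\otimes\id_M,\qquad\id_M\otimes\,\xi=\Ad_M(\xi)\otimes\id_M .
\]
At a point where $M_w\simeq A$, the automorphism $\Ad_M$ is the identity. The Leibniz rule reads
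\begin{equation}\label{eq:leibniz}
\omega_{N\otimes K}=\omega_N+\Ad_N\circ\omega_K .
\end{equation}

\begin{definition}
A \emph{chart} is a smooth affine $k$-scheme $U$ with an invertible bimodule $N$ over it, such that $\omega_N\colon T_U\to\g\otimes\mathcal O_U$ is an isomorphism.
\end{definition}

\begin{lemma}\label{lem:chart}
Every invertible $A$-bimodule is a fiber of a chart.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:integration} with $c=0$ to representatives of a basis of $\g$, and tensor the resulting families over the product of their bases. At the base point, the fiber is $A$ and the form $\omega$ is surjective, by \eqref{eq:leibniz}. Restrict to a smooth subvariety through this point whose tangent space maps isomorphically to $\g$. After shrinking, we get a chart $(U,N)$ with a fiber isomorphic to $A$. For any invertible $A$-bimodule $L$, the pair $(U,L\otimes_AN)$ is again a chart by \eqref{eq:leibniz}, and $L$ is one of its fibers.
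\end{proof}

\begin{proposition}\label{prop:etale}
Let $(U,N)$ be a chart, and let $M$ be an invertible bimodule over a smooth affine scheme $Y$. The pairs $(y,w)$ with $M_y\simeq N_w$ are the points of a locally closed subscheme $W\subset Y\times U$, which is \'etale over $Y$. This subscheme represents $Y\times_FU$.
\end{proposition}
\begin{proof}
Write $M\simeq N\otimes K$ over $Y\times U$, and let $z=(y,w)$ be a point with $M_y\simeq N_w$. We apply Lemma~\ref{lem:locus} to $K$ near $z$, with $B=A\otimes_\Lambda A^{\op}$ and $E=A$, and obtain an ideal $I$. Consider the map of complete local rings
\[
\varphi\colon\widehat{\mathcal O}_{Y,y}\longrightarrow\widehat{\mathcal O}_{V(I),z}.
\]

Let $v$ be a tangent vector to $V(I)$ at $z$ that projects to zero in $Y$. Then $\omega_M(v)=0$, and $\omega_K(v)=0$ by Lemma~\ref{lem:locus}(3). So $\omega_N(v)=0$ by \eqref{eq:leibniz}, and $v=0$ because $U$ is a chart. Hence $\varphi$ is surjective.

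A vector field $D$ on $Y$ lifts to the vector field
\[
\widetilde D=D+\omega_N^{-1}\bigl(\omega_M(D)\bigr)
\]
on $Y\times U$. By \eqref{eq:leibniz} we have $\omega_K(\widetilde D)=0$, so $\widetilde D$ preserves $I$ by Lemma~\ref{lem:locus}(2). It follows that $\ker\varphi$ is a proper ideal of a power series ring that is stable under all partial derivatives. Since $k$ has characteristic $0$, this ideal is zero.

Thus $V(I)\to Y$ is \'etale near $z$. In particular $V(I)$ is reduced there, so these local pieces glue to a locally closed subscheme $W$.

Now let $Y'\to Y\times U$ be a map from a smooth scheme. If $M$ and $N$ define the same section of $F$ over $Y'$, their fibers are isomorphic at every point of $Y'$, so the map factors through $W$. Conversely, if it factors through $W$, then $M$ and $N$ are locally isomorphic over $Y'$ by Lemma~\ref{lem:locus}(1).
\end{proof}

\begin{lemma}\label{lem:countable}
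There is a countable set of families of equivalences over smooth connected affine schemes, such that every pair $(\lambda,M)$ over $k$ is isomorphic to a fiber of one of them. If $\lambda=1$, this family can be chosen with $\lambda=1$.
\end{lemma}
\begin{proof}
Since $H(A)$ is finite-dimensional, $A$ has a quasi-free model with countably many generators. We may therefore assume that $A=A_0\otimes_{k_0}k$, where the subfield $k_0$ and the algebra $A_0$ are countable.

The field $k$ is the filtered union of its smooth $k_0$-subalgebras. A pair $(\lambda,M)$ thus comes from a unit and a perfect bimodule over one such subalgebra $R$. Up to isomorphism, there are only countably many triples consisting of a smooth $k_0$-algebra, a unit and a perfect bimodule. For each triple, extend scalars to $R\otimes_{k_0}k$, and cover the open set of Lemma~\ref{lem:open} by finitely many connected affine opens. The given pair is the fiber at the point $R\otimes_{k_0}k\to k$.
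\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Choose a chart through each element of $F(k)$, and let $\widetilde U$ be their disjoint union. By Proposition~\ref{prop:etale}, the map $\widetilde U\to F$ is a surjection of \'etale sheaves. By the same proposition, $\widetilde U\times_F\widetilde U$ is a locally closed subscheme of $\widetilde U\times\widetilde U$, \'etale over both factors. It is therefore an \'etale equivalence relation. Its quotient $G$ is a smooth quasi-separated algebraic space that represents $F$.

Morphisms between smooth algebraic spaces can be defined on points with values in smooth schemes, so $G$ is a group. A quasi-separated group algebraic space, locally of finite type over a field, is a scheme \cite[Lemma~4.2]{Art}. A chart through $A$ is \'etale over $G$, so its form $\omega$ identifies $T_eG$ with $\g$. The set of components is countable by Lemma~\ref{lem:countable}.
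\end{proof}

\begin{corollary}
The stabilizer of a perfect $A$-module $E$ is a closed subgroup of $G$. Its tangent space is the kernel of the natural map $\g\to\Ext^1_A(E,E)$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:locus} to $K=N\otimes_AE$ on each chart $(U,N)$. By (1), the stabilizer is locally closed, and hence closed because it is a subgroup. By (3), its tangent space lies in the kernel.

Conversely, let $\xi$ be in the kernel. On a chart through $A$, let $D$ be the vector field with $\omega_N(D)=\Ad_N(\xi)$. Then $\ks_D(N)=\id_N\otimes\,\xi$, so $\ks_D(K)=0$. By (2), $D$ preserves $I$, and in characteristic $0$ it then preserves the radical of $I$. So $\xi$ is tangent to the stabilizer.
\end{proof}

\section{Main theorem}\label{sec:main}
We can now prove the criterion stated in the introduction.

\begin{theorem}\label{thm:main}
Let $A$ be a smooth and proper dg algebra over $\Lambda$. Then $\D(A)$ admits a grading of some weight $N\geq1$ if and only if $\kappa(A)=0$. In this case $A_\lambda$ is Morita equivalent to $A$ for every $\lambda\in k^\times$. Otherwise this holds for at most countably many $\lambda$.
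\end{theorem}

The necessity of the condition is a short computation, which we give first. For the sufficiency there are two steps.
\begin{enumerate}
\item We show that the pairs $(\lambda,M)$ form a group scheme $G^+$, and find a cocharacter of $G^+$ on which $\lambda$ is nontrivial.
\item We lift every cocharacter of $G^+$ to a homomorphism $\Gm\to\cG$.
\end{enumerate}

\begin{lemma}\label{lem:necessity}
Suppose that there is a family of equivalences $(\lambda,M)$ over a smooth connected affine scheme $\Spec(R)$, with $\lambda$ non-constant. Then $\kappa(A)=0$.
\end{lemma}
\begin{proof}
After an \'etale base change we have $\lambda=t^2$. Choose a derivation $D$ and a point $w$ with $(Dt)(w)\neq0$, and take $M$ to be a semi-free $A_R$-$A^{(t)}$-bimodule. The graded algebra underlying $A^{(t)}$ does not depend on $t$. So applying $D$ to coordinates defines an operator $\nabla$ on $M$ that commutes with both actions of $A$.

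The operator $\theta=[\nabla,d_M]$ is $R$-linear. It graded commutes with $d_M$ and with the left action of $A$, and
\[
\theta(ma)=\theta(m)\,a+(-1)^{|m|}(Dt)\,m\,da\qquad(m\in M,\ a\in A).
\]
Put $A'=A^{(t(w))}$, and let $\rho\colon(A')^{\op}\to\End_A(M_w)$ be the right action. At $w$, the formula says that the Hochschild cocycle $(Dt)(w)\cdot\rho\circ d$, with coefficients in $\End_A(M_w)$, is up to sign the coboundary of $\theta_w$. Since $M_w$ is invertible, $\rho$ is a quasi-isomorphism. Hence $\kappa(A')=0$, and so $\kappa(A)=0$ by \S\ref{sec:rescaling}.
\end{proof}

\subsection{The extended group}
Let $F^+$ be the \'etale sheaf on smooth $k$-schemes associated with $\pi_0\cG$. The kernel of $\lambda\colon F^+\to\Gm$ is $F$.

\begin{proposition}\label{prop:cocharacter}
If $\kappa(A)=0$, then $F^+$ is represented by a smooth group scheme $G^+$. Moreover, there is a homomorphism $\gamma\colon\Gm\to G^+$ with $\lambda(\gamma(s))=s^N$ for some $N\geq1$.
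\end{proposition}
\begin{proof}
We can write $b_1=[h,b]$ and apply Lemma~\ref{lem:integration} with $c=1$. Restricting to a smooth curve tangent to $v$, we get a family over a curve $V$ for which $\lambda\colon V\to\Gm$ is \'etale. The image of $F^+(k)\to k^\times$ is then a subgroup with finite complement, so it is all of $k^\times$. Translates of $V$ by elements of $F^+(k)$ therefore give an \'etale cover $V'\to\Gm$ over which $\lambda$ has a section.

It follows that $F^+$ is the quotient of $V'\times G$ by the \'etale equivalence relation $(V'\times_{\Gm}V')\times G$. So $F^+$ is represented by a smooth quasi-separated group algebraic space $G^+$, which is a scheme as before.

The map $\lambda\colon G^+\to\Gm$ is smooth, so it is non-constant on the identity component. By Chevalley's theorem, this component is an extension of an abelian variety by a connected affine group $L$. An abelian variety has no nontrivial characters, so $\lambda$ is nontrivial on $L$, and hence on a maximal torus of $L$. We take for $\gamma$ a suitable cocharacter of this torus.
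\end{proof}

\subsection{From cocharacters to coherent actions}
We continue to assume that $\kappa(A)=0$. A map to $G^+$ is represented by a family of equivalences only \'etale locally. We begin by removing this ambiguity in the cases that we need.

\begin{lemma}\label{lem:pic}
Let $R$ be a smooth $k$-algebra with trivial Picard group. Two families of equivalences over $R$ with the same image in $G^+(R)$ are isomorphic.
\end{lemma}
\begin{proof}
Using the group law, it suffices to treat an invertible $A_R$-bimodule $K$ all of whose fibers are isomorphic to $A$. By Lemma~\ref{lem:locus}(1), $K$ is Zariski locally isomorphic to $A_R$. So $\Ext^0(A_R,K)$ is an invertible module over $Z\otimes R$. The reduction of this ring is a product of copies of $R$, so the module is free. A generator is locally an isomorphism $A_R\to K$, hence an isomorphism.
\end{proof}

\begin{lemma}\label{lem:tsen}
Every homomorphism $\gamma\colon\Gm\to G^+$ is represented by a family of equivalences over $k[s^{\pm1}]$.
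\end{lemma}
\begin{proof}
The map $\gamma$ is represented by a family $(\lambda,M)$ over a connected finite \'etale Galois cover of a nonempty open subset of $\Gm$. Let $L/k(s)$ be the extension of function fields, and let $n$ be its degree. The unit $\lambda$ is defined over $k(s)$. The Galois conjugates of $M$ all represent $\gamma$, so they are isomorphic over $L$ by Lemma~\ref{lem:locus}(1).

Let $M_0$ be $M_L$ regarded as a bimodule over $k(s)$. It is perfect, and $M_0\otimes_{k(s)}L\simeq M_L^{\oplus n}$. The algebra $C=\Ext^0(M_0,M_0)$ over $Z\otimes k(s)$ therefore satisfies
\[
C\otimes_{k(s)}L\cong\mathrm{Mat}_n(Z\otimes L).
\]
Modulo the nilradical of $Z$, the algebra $C$ is a product of central simple $k(s)$-algebras of degree $n$. They are split, by Tsen's theorem. Choose an idempotent of rank one in each factor, lift their sum to an idempotent of $C$, and let $M_1$ be the corresponding summand of $M_0$. Since $Z\otimes L$ is a product of local rings, all idempotents of rank one in $\mathrm{Mat}_n(Z\otimes L)$ are conjugate. Hence $M_1\otimes_{k(s)}L\simeq M_L$.

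Spreading out $M_1$ and this isomorphism, we get a family that represents $\gamma$ over a nonempty open subset $V\subset\Gm$. Choose $a\in k^\times$ with $V\cup aV=\Gm$. Translating by $\gamma(a)$ gives a family that represents $\gamma$ over $aV$. The two families are isomorphic over $V\cap aV$, by Lemma~\ref{lem:pic}. Since the cover has only two members, they glue along any such isomorphism.
\end{proof}

\begin{proposition}\label{prop:coherent}
Every homomorphism $\gamma\colon\Gm\to G^+$ lifts to a homomorphism $\Gm\to\cG$ of presheaves of group objects.
\end{proposition}
\begin{proof}
We work with presheaves of spaces on smooth affine $k$-schemes, without sheafifying. The family of Lemma~\ref{lem:tsen} defines a map $\Gm\to\pi_0\cG$. It is a homomorphism, by Lemma~\ref{lem:pic} applied to $\Gm\times\Gm$. We have to lift the induced pointed map $\mathrm B\Gm\to\mathrm B\pi_0\cG=\tau_{\leq1}\mathrm B\cG$ to $\mathrm B\cG$.

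Truncations and limits of presheaves are computed objectwise, so $\mathrm B\cG$ is the limit of its Postnikov tower. For $n\geq1$, the obstruction to lifting a map from $\tau_{\leq n}\mathrm B\cG$ to $\tau_{\leq n+1}\mathrm B\cG$ lies in the cohomology group with local coefficients
\[
H^{n+2}(\mathrm B\Gm,\pi_n\cG).
\]
The presheaf $\mathrm B\Gm$ is the realization of the simplicial object $\Gm^\bullet$, whose terms are representable. So these groups are computed by the standard complex of group cochains $\pi_n\cG(\Gm^\bullet)$. We show that this complex has no cohomology in degrees at least $2$.

By \eqref{eq:homotopy}, each $\pi_n\cG$ is a commutative affine algebraic group, on which $\Gm$ acts algebraically by automorphisms. For $n\geq2$ it is a vector group. The action is linear because $k$ has characteristic $0$, and the higher cohomology vanishes because $\Gm$ is linearly reductive.

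The group $\pi_1\cG$ is canonically the product of a vector group and a torus. The vector group is treated as above. The action on the torus is trivial, since $\Gm$ is connected, so it remains to consider the complex $\mathcal O(\Gm^\bullet)^\times$. It is the product of the constant cosimplicial group $k^\times$ and the cosimplicial group of characters. The first has cohomology only in degree $0$. The normalized complex of the second vanishes in degrees $m\geq2$, because a character of $\Gm^m$ that is trivial whenever one coordinate equals $1$ is trivial.

All the obstructions therefore vanish. The resulting lift can be made pointed, since the fiber of $\mathrm B\cG(k)\to\mathrm B\pi_0\cG(k)$ is connected. Taking loops gives the required homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\kappa(A)=0$, Propositions~\ref{prop:cocharacter} and~\ref{prop:coherent} give a grading. Conversely, a grading gives a family of equivalences over $\Gm$ with $\lambda=s^N$, so $\kappa(A)=0$ by Lemma~\ref{lem:necessity}. The fibers of this family are Morita equivalences between $A$ and all the algebras $A_\lambda$.

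If $\kappa(A)\neq0$, then $\lambda$ is constant in each of the families of Lemma~\ref{lem:countable}, again by Lemma~\ref{lem:necessity}. So only countably many values of $\lambda$ occur.
\end{proof}

\subsection{Graded models}
A pair $(\lambda,M)$ over $k$ acts on a perfect $A$-module $E$ by $E\mapsto M\otimes_{A_\lambda}E_\lambda$. We say that a grading \emph{fixes} $E$ if every $s\in k^\times$ sends $E$ to an isomorphic module. For such objects we can pass to a grading in the ordinary sense, following Sullivan's method of weight decompositions \cite{Sul}.

\begin{theorem}\label{thm:models}
Assume that $\kappa(A)=0$, and choose a grading of $\D(A)$.
\begin{enumerate}
\item The grading fixes every perfect module $E$ with $\Ext^1_A(E,E)=0$, and hence every finite direct sum of such modules.
\item If the grading fixes $E$, then $\REnd_A(E)$ has a minimal $A_\infty$-model which carries, in addition to its parity, a $\QQ$-grading in which $m_n$ has degree $2-n$ for all $n$.
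\end{enumerate}
\end{theorem}
\begin{proof}
In the situation of (1), the elements $s\in k^\times$ that fix $E$ form a subgroup. By Lemma~\ref{lem:locus}(4) it contains a Zariski neighborhood of $1$, so it is all of $k^\times$.

For (2), put $C=\REnd_A(E)$. By assumption, $C_\lambda=\REnd_{A_\lambda}(E_\lambda)$ is quasi-isomorphic to $C$ for every $\lambda\in k^\times$. Let $H$ be a minimal model of $C$, with bar differential $\beta$ on the coalgebra $\mathsf U=\bigoplus_{n\geq1}H[1]^{\otimes n}$. By \eqref{eq:nu}, a minimal model of $C^{(t)}$ is $(H,t\beta)$. Consider the group
\[
\Gamma=\{(t,f)\;:\;t\in k^\times,\ f\text{ an even automorphism of the coalgebra }\mathsf U,\ f\beta f^{-1}=t\beta\}.
\]
By the uniqueness of minimal models, $\Gamma$ surjects onto $k^\times$.

Let $\mathsf U_n$ be the finite-dimensional space of tensors of length at most $n$, and let $\Gamma_n$ be the Zariski closure of the image of $\Gamma$ in $\Gm\times\mathrm{GL}(\mathsf U_n)$. The maps $\Gamma_{n+1}\to\Gamma_n$ are surjective, with unipotent kernel. Choose a cocharacter of $\Gamma_1$ with $t=s^r$ for some $r\geq1$. Tori lift along unipotent extensions, so we can lift this cocharacter compatibly to every $\Gamma_n$. This gives a rational action of $\Gm$ on the coalgebra $\mathsf U$, for which $\beta$ has weight $r$.

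Choose an even equivariant projection of $\mathsf U$ onto its space of primitive elements $H[1]$. Since $\mathsf U$ is a cofree conilpotent coalgebra, this projection extends to an automorphism of $\mathsf U$. It carries our action to the action induced by the one on $H[1]$. After transporting $\beta$ along it, we may thus assume that $H$ has a weight decomposition in which every $m_n$ raises the total weight by $r$. Give degree $1+j/r$ to the elements of weight $j$. Then $m_n$ has degree $2-n$.
\end{proof}

\begin{remark}
Suppose that $\Perf(A)$ is generated by objects without odd self-extensions. Finitely many of them already generate it, and we can apply Theorem~\ref{thm:models} to their direct sum. In this case the vanishing of $\kappa(A)$ implies that $A$ is Morita equivalent to a finite-dimensional $\QQ$-graded $A_\infty$-algebra.
\end{remark}

\end{document}
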